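\documentclass[a4paper, 10pt, twoside, notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Rigidity and Scaling for a $T_3$-Structure by Second Differences]{On a $T_3$-Structure for the Symmetrized Gradient: Rigidity and Scaling by Second Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of the rigidity and scaling theorems of Indergand, Kochmann, R\"uland, Tribuzio and Zillinger for the $T_3$-structure of Bhattacharya, Firoozye, James and Kohn. The Fourier bootstrap is replaced by one inequality which compares the second differences of the phase indicator at two length scales. The argument also removes the loss in the lower bound, so that the minimal energy lies between two functions of the form $\exp(-C|\log\epsilon|^{1/2})$, and it needs no exceptional set of Dirichlet data.
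\end{abstract}

\maketitle

\section{Introduction}

This article concerns exact and low energy solutions of the differential inclusion
\begin{align}
\label{eq:incl}
e(u):=\tfrac12(\nabla u+(\nabla u)^t)\in K_3:=\{e^{(1)},e^{(2)},e^{(3)}\}\quad\mbox{a.e. in }\Omega\subset\R^3,
\end{align}
with the wells
\begin{align*}
e^{(1)}=\diag(\eta_3,\eta_1,\eta_2),\quad e^{(2)}=\diag(\eta_2,\eta_3,\eta_1),\quad e^{(3)}=\diag(\eta_1,\eta_2,\eta_3).
\end{align*}
Throughout, the parameters are fixed and satisfy
\begin{align}
\label{eq:elliptic}
\eta_2<\eta_1<\eta_3,\qquad \eta_2+\eta_3>2\eta_1.
\end{align}
The example is due to \cite{BFJK94}. Its rigidity and its energy scaling were established in \cite{IKRTZ}, whose notation we keep. Our aim is a simpler proof of these results.

\subsection{The Tartar square and the \texorpdfstring{$T_3$}{T3}-structure}
The Tartar square \cite{T93} is a set of four matrices for which the gradient inclusion has only affine solutions, although it has oscillating approximate solutions. The set $K_3$ behaves in the same way for the symmetrized gradient. No two of its wells can be laminated with each other, but infinite order laminates can be built through the auxiliary matrices
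\begin{align*}
J_1=\diag(\kappa,\eta_1,\eta_1),\quad J_2=\diag(\eta_1,\kappa,\eta_1),\quad J_3=\diag(\eta_1,\eta_1,\kappa),\qquad\kappa:=\eta_2+\eta_3-\eta_1.
\end{align*}
These laminates realize every average strain in
\begin{align*}
\mathcal{E}:=\conv\{J_1,J_2,J_3\}\cup\bigcup_{j=1}^3[J_j,e^{(j)}].
\end{align*}
All matrices in $\mathcal{E}$ are diagonal and have trace $\eta_1+\eta_2+\eta_3$.

\subsection{Main result in the qualitative setting}
The first statement is \cite[Theorem 1]{IKRTZ}, without assumptions on the boundary or the fundamental group of $\Omega$.

\begin{thm}[Exact solutions]
\label{thm:exact}
Let $\Omega\subset\R^3$ be open and connected. If the distributional strain of $u\in L^1_{loc}(\Omega,\R^3)$ is a function satisfying \eqref{eq:incl}, then $e(u)$ is constant.
\end{thm}

\subsection{Main results in the quantitative setting}
Let $\Omega$ be the torus $\T^3=\R^3/\Z^3$ or a bounded Lipschitz domain. For a phase indicator $\chi\in BV(\Omega,K_3)$ let $\chi_j$ be the characteristic function of $\{\chi=e^{(j)}\}$, and let $\chi_{jj}$ be the $j$-th diagonal entry of $\chi$. The energy is
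\begin{align*}
E_\epsilon(u,\chi):=\int_\Omega|e(u)-\chi|^2dx+\epsilon E_{surf}(\chi),\qquad E_{surf}(\chi):=\sum_{j=1}^3|D\chi_j|(\Omega).
\end{align*}
On the torus we write $\langle f\rangle:=\int_{\T^3}f\,dx$ and prescribe the average strain $\bar e\in\R^{3\times3}_{sym}$ through
\begin{align*}
\mathcal{A}_{\bar e}:=\{u\in H^1_{loc}(\R^3,\R^3):\ \nabla u\mbox{ is $\Z^3$-periodic},\ \langle e(u)\rangle=\bar e\}.
\end{align*}

\begin{thm}[Rigidity]
\label{thm:rigidity}
Let $\Omega=\T^3$. There is $C>0$, depending only on $K_3$, such that for all $\bar e\in\R^{3\times3}_{sym}$, $u\in\mathcal{A}_{\bar e}$, $\chi\in BV(\T^3,K_3)$ and $\epsilon\in(0,1)$
\begin{align}
\label{eq:rigidity}
\|e(u)-\bar e\|_{L^2(\Omega)}^2+\|\chi-\bar e\|_{L^2(\Omega)}^2\le C\exp\big(C|\log\epsilon|^{\frac12}\big)E_\epsilon(u,\chi).
\end{align}
\end{thm}

\begin{thm}[Scaling law]
\label{thm:scaling}
Let $\Omega=\T^3$ and $\bar e\in\mathcal{E}\setminus K_3$. Let $E_\epsilon(\bar e)$ be the infimum of $E_\epsilon(u,\chi)$ over $u\in\mathcal{A}_{\bar e}$ and $\chi\in BV(\Omega,K_3)$. There are $c,C>0$ such that for all $\epsilon\in(0,1)$
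\begin{align}
\label{eq:scaling}
c\exp\big(-C|\log\epsilon|^{\frac12}\big)\le E_\epsilon(\bar e)\le C\exp\big(-c|\log\epsilon|^{\frac12}\big).
\end{align}
\end{thm}

\begin{rmk}[Comparison of the statements]
In \cite[Theorems 2 and 3]{IKRTZ} the rigidity estimate and the lower bound have the power $|\log\epsilon|^{\frac12+\nu}$, $\nu\in(0,1)$. The former reads
\begin{align}
\label{eq:old}
\|e(u)-\bar e\|_{L^2}^4\le\exp\big(c_\nu(|\log\epsilon|^{\frac12+\nu}+1)\big)E_\epsilon(u,\chi),
\end{align}
and is proved there in the regime $E_\epsilon\le1$. In this regime, squaring \eqref{eq:rigidity} gives \eqref{eq:old}, even with $\nu=0$. Some bound on the energy has to be understood in \eqref{eq:old}: for $u(x)=\bar ex+t(\sin(2\pi x_1),0,0)$ and constant $\chi$, its two sides grow like $t^4$ and $t^2$ as $t\to\infty$. The estimate \eqref{eq:rigidity} needs no such restriction. Likewise, the lower scaling bound requires $\bar e\notin K_3$, since $E_\epsilon(e^{(j)})=0$.
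\end{rmk}

The analogue for Dirichlet data \cite[Theorem 4]{IKRTZ} excludes a finite union of lines from $\mathcal{E}$. We show in Theorem \ref{thm:Dirichlet} that it suffices to exclude the three wells.

\subsection{Main ideas of the proofs}
Set $\Delta_yf(x):=f(x+y)-f(x)$. The lower bounds come from following the single quantity
\begin{align*}
\omega(h):=\sup_{|y|,|z|\le h}\|\Delta_y\Delta_z\chi\|_{L^2}
\end{align*}
through the scales. Three observations are used.
\begin{itemize}
\item Every second difference splits into nine second differences, each taken along two \emph{distinct} space diagonals of the cube.
\item For each such pair of diagonals, strain compatibility controls the mixed derivative of \emph{one} entry $\chi_{jj}$ by the elastic energy.
\item By \eqref{eq:elliptic}, a second difference of one entry bounds the same second difference of the whole matrix $\chi$, \emph{pointwise and linearly}.
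\end{itemize}
Together they give, for all $h,\delta>0$,
\begin{align*}
\omega(h)\le C_0\Big(\omega(\delta)+\frac{h^2}{\delta^2}\|e(u)-\chi\|_{L^2}\Big).
\end{align*}
About $|\log\epsilon|^{1/2}$ applications lead from the scale $1$ to the scale $\epsilon$, where the surface energy controls $\omega$. Apart from the triangle inequality, the only analytic tools are mollification and the translation estimate for $BV$ functions.

\subsection{Relation to the literature}
The closest work is \cite{IKRTZ}. It contains the observation that a difference of one entry of $\chi$ determines the differences of the others, and it uses this to transfer the vanishing of second differences between entries \cite[Lemma 4.3 and Section 4.3]{IKRTZ}. Our Lemma \ref{lem:wells} is this observation written as an inequality. In the quantitative part of \cite{IKRTZ} it is expressed by polynomials instead, which are applied to a decomposition into six conically localized waves. This calls for the Marcinkiewicz multiplier theorem, $L^p$ interpolation, an analysis of the Fourier supports of products and an average over step sizes. None of these steps is needed here.

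The strategy of descending through the scales, at a constant factor per step, goes back to the Fourier argument of \cite{RT22} for the Tartar square; see \cite{RRT23} for a $T_3$-structure for the divergence. Recently, Machill \cite{M26} removed the loss $\nu$ for the Tartar square by running that argument with de la Vall\'ee Poussin kernels, and pointed to the relevance of this for other $T_N$-structures. He also notes that the nonlinear estimate would be immediate for a Lipschitz relation between the entries. His proof retains the polynomial relations and the reduction of Fourier supports. Real-space lower bounds of a different kind, for second order laminates without gauge invariance, are proved in \cite{HMR26}.

The wave structure of diagonal strains with constant trace is known from the cubic-to-tetragonal problem \cite{DM95}, and derivatives along the space diagonals are used in that context in \cite{CO12,S21}. We claim no novelty for Lemma \ref{lem:comp}. The function $\omega$ is a version of the second modulus of smoothness, and Lemma \ref{lem:omega} is standard, see \cite{DL93}. The upper bound uses the laminates of \cite{BFJK94,W97,C99,IKRTZ}, which we organize as a recursion for a cell problem. What is new here is the two-scale estimate for $\omega$ and the proof of the lower bounds from it.

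\subsection{Outline of the article}
Part \ref{part:1} contains the algebraic ingredients (Section \ref{sec:pre}) and the proof of Theorem \ref{thm:exact} (Section \ref{sec:exact}). In Part \ref{part:2} we collect two properties of $\omega$ (Section \ref{sec:pre2}), and then prove the lower bounds (Section \ref{sec:lower}) and the upper bounds (Section \ref{sec:upper}). Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $K_3$ and may change from line to line.

\part{Qualitative Results}
\label{part:1}

\section{Preliminaries}
\label{sec:pre}

\subsection{Strain compatibility along the space diagonals}
Let
\begin{align*}
d_0=(1,1,1),\quad d_1=(1,-1,-1),\quad d_2=(-1,1,-1),\quad d_3=(-1,-1,1),
\end{align*}
and write $\p_a:=d_a\cdot\nabla$ for $a\in\{0,1,2,3\}$. Since $\sum_bd_b=0$ and $\sum_bd_b\otimes d_b=4\,\mathrm{Id}$, any one diagonal can be omitted when expanding a vector: for every $a$ and every $y\in\R^3$,
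\begin{align}
\label{eq:basis}
y=\sum_{b\ne a}t_bd_b,\qquad t_b=\tfrac14\,y\cdot(d_b-d_a),\qquad|t_b|\le|y|.
\end{align}
Two distinct diagonals $d_a,d_b$ agree in exactly one coordinate, which we call $j(a,b)$.

\begin{lem}[Compatibility]
\label{lem:comp}
On an open subset of $\R^3$, let $u$ be locally integrable and let $\chi$ be a bounded field of diagonal matrices with constant trace. Set $\sigma:=e(u)-\chi$. Then, for $a\ne b$ and $j=j(a,b)$, in the sense of distributions
\begin{align}
\label{eq:comp}
4\p_a\p_b\chi_{jj}=\p_a^2(d_b\cdot\sigma d_b)+\p_b^2(d_a\cdot\sigma d_a)-2\p_a\p_b(d_a\cdot\sigma d_b).
\end{align}
\end{lem}

\begin{proof}
Denote the right hand side by $S(\sigma)$. The identity $2d_a\cdot e(u)d_b=\p_a(u\cdot d_b)+\p_b(u\cdot d_a)$, which also holds for equal indices, gives $S(e(u))=0$. As $\chi$ is diagonal,
\begin{align*}
d_a\cdot\chi d_a=d_b\cdot\chi d_b=\tr\chi,\qquad d_a\cdot\chi d_b=2\chi_{jj}-\tr\chi.
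\end{align*}
The trace is constant, so $S(\sigma)=-S(\chi)=4\p_a\p_b\chi_{jj}$.
\end{proof}

We pass from derivatives to differences by the formula, valid for smooth $g$,
\begin{align}
\label{eq:ftc}
\Delta_{sd_a}\Delta_{td_b}g(x)=\int_0^s\int_0^t(\p_a\p_bg)(x+s'd_a+t'd_b)\,dt'\,ds'.
\end{align}

\subsection{The structure of the wells}
The next lemma is the only nonlinear ingredient of the rigidity proofs.

\begin{lem}[Second differences]
\label{lem:wells}
There is $L>0$, depending only on $K_3$, with the following property. If $\chi$ takes values in $K_3$ at the points $x$, $x+y$, $x+z$ and $x+y+z$, then
\begin{align}
\label{eq:wells}
|\Delta_y\Delta_z\chi(x)|\le L\,|\Delta_y\Delta_z\chi_{jj}(x)|\qquad\mbox{for each }j\in\{1,2,3\}.
\end{align}
\end{lem}

\begin{proof}
We have $\Delta_y\Delta_z\chi(x)=A+A'-B-B'$ with $A,A',B,B'\in K_3$. There are finitely many such quadruples, so it suffices to show that $A_{jj}+A'_{jj}=B_{jj}+B'_{jj}$ implies $A+A'=B+B'$. By \eqref{eq:elliptic},
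\begin{align*}
2\eta_2<\eta_1+\eta_2<2\eta_1<\eta_2+\eta_3<\eta_1+\eta_3<2\eta_3.
\end{align*}
Hence a sum of two of the $\eta_i$ determines its summands up to order. The map $M\mapsto M_{jj}$ is a bijection from $K_3$ to $\{\eta_1,\eta_2,\eta_3\}$, and so $(A,A')$ equals $(B,B')$ or $(B',B)$.
\end{proof}

\section{Rigidity of exact solutions}
\label{sec:exact}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\chi:=e(u)$, $a\ne b$ and $j=j(a,b)$. Lemma \ref{lem:comp} with $\sigma=0$ gives $\p_a\p_b\chi_{jj}=0$. By mollification and \eqref{eq:ftc}, $\Delta_{sd_a}\Delta_{sd_b}\chi_{jj}=0$ a.e. in any given compact subset of $\Omega$, once $s$ is small. Lemma \ref{lem:wells} upgrades this to $\Delta_{sd_a}\Delta_{sd_b}\chi=0$. Dividing by $s^2$ and letting $s\to0$, we find $\p_a\p_b\chi=0$ in distributions for all $a\neq b$.

For fixed $a$, the vectors $d_b$ with $b\ne a$ span $\R^3$, so $\nabla\p_a\chi=0$. Thus $\nabla^2\chi=0$, and $\chi$ is affine on the connected set $\Omega$. Having finitely many values, it is constant.
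\end{proof}

\part{Quantitative Results}
\label{part:2}

\section{Preliminary results}
\label{sec:pre2}

Until Section \ref{sec:Dirichlet} we fix $u\in\mathcal{A}_{\bar e}$ and $\chi\in BV(\T^3,K_3)$, regard $\chi$ as a periodic function on $\R^3$, and write
\begin{align*}
\|\cdot\|:=\|\cdot\|_{L^2(\T^3)},\qquad\sigma:=e(u)-\chi,\qquad\omega(h):=\sup_{|y|,|z|\le h}\|\Delta_y\Delta_z\chi\|.
\end{align*}

\begin{lem}
\label{lem:omega}
Let $\delta>0$ and let $\psi$ be an even probability density supported in $\{|y|\le\delta\}$. Then
\begin{align}
\label{eq:approx}
\|\chi-\chi*\psi\|&\le\tfrac12\omega(\delta),\\
\label{eq:BV}
\omega(\delta)^2&\le C\delta E_{surf}(\chi).
\end{align}
\end{lem}

\begin{proof}
We have $\Delta_y\Delta_{-y}\chi(x)=2\chi(x)-\chi(x+y)-\chi(x-y)$. As $\psi$ is even, it follows that $\chi-\chi*\psi=\frac12\int\psi(y)\Delta_y\Delta_{-y}\chi\,dy$, which gives \eqref{eq:approx}. For \eqref{eq:BV} we use that $\chi$ is bounded, together with the estimate $\|\Delta_zf\|_{L^1}\le|z|\,|Df|(\T^3)$ for $f\in BV(\T^3)$:
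\[
\|\Delta_y\Delta_z\chi\|^2\le4\|\Delta_z\chi\|^2\le C\|\Delta_z\chi\|_{L^1}\le C|z|E_{surf}(\chi).\qedhere
\]
\end{proof}

We also fix an even probability density $\phi\in C_c^\infty(B_1)$ and set $\phi_\delta:=\delta^{-3}\phi(\cdot/\delta)$. Convolving \eqref{eq:comp} with $\phi_\delta$ and using $\|\nabla^2\phi_\delta\|_{L^1}\le C\delta^{-2}$ yields
\begin{align}
\label{eq:elastic}
\|\p_a\p_b(\chi_{jj}*\phi_\delta)\|\le C\delta^{-2}\|\sigma\|\qquad\mbox{for }a\ne b,\ j=j(a,b).
\end{align}

\section{Proof of the lower bounds}
\label{sec:lower}

\subsection{The two-scale estimate}

\begin{prop}
\label{prop:two}
There is $C_0\ge2$, depending only on $K_3$, such that for all $h,\delta>0$
\begin{align}
\label{eq:two}
\omega(h)\le C_0\Big(\omega(\delta)+\frac{h^2}{\delta^2}\|\sigma\|\Big).
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: Reduction to pairs of distinct diagonals.}
Since $\Delta_{y+y'}f=(\Delta_yf)(\cdot+y')+\Delta_{y'}f$, the quantity $\|\Delta_y\Delta_z\chi\|$ is subadditive in $y$ and in $z$. Let $|y|,|z|\le h$. By \eqref{eq:basis} we write $y=\sum_{a=1}^3s_ad_a$ and then, separately for each $a$, $z=\sum_{b\ne a}t_{ab}d_b$. All coefficients have modulus at most $h$, and
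\begin{align}
\label{eq:nine}
\|\Delta_y\Delta_z\chi\|\le\sum_{a=1}^3\|\Delta_{s_ad_a}\Delta_z\chi\|\le\sum_{a=1}^3\sum_{b\ne a}\|\Delta_{s_ad_a}\Delta_{t_{ab}d_b}\chi\|.
\end{align}

\emph{Step 2: Estimate for one pair.}
Let $a\ne b$, $|s|,|t|\le h$ and $j=j(a,b)$. We apply Lemma \ref{lem:wells} and split off $g:=\chi_{jj}*\phi_\delta$. By \eqref{eq:ftc}, and then by \eqref{eq:approx} and \eqref{eq:elastic},
\begin{align*}
\|\Delta_{sd_a}\Delta_{td_b}\chi\|&\le L\|\Delta_{sd_a}\Delta_{td_b}\chi_{jj}\|\\
&\le L\big(4\|\chi_{jj}-g\|+h^2\|\p_a\p_bg\|\big)\le L\big(2\omega(\delta)+Ch^2\delta^{-2}\|\sigma\|\big).
\end{align*}
Inserting this into the nine terms of \eqref{eq:nine} proves \eqref{eq:two}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:rigidity} and of the lower bound in Theorem \ref{thm:scaling}}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Let $n\ge1$ be the smallest integer with $2^{-n^2}\le\epsilon$, so that $n\le C|\log\epsilon|^{1/2}+1$. For the scales $h_m:=2^{-mn}$, Proposition \ref{prop:two} reads
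\begin{align*}
\omega(h_m)\le C_0\,\omega(h_{m+1})+C_04^n\|\sigma\|.
\end{align*}
We use this for $m=0,\dots,n-1$. Since $C_0+\dots+C_0^n\le2C_0^n$ and $h_n\le\epsilon$, we obtain from \eqref{eq:BV} that
\begin{align*}
\omega(1)\le C_0^n\,\omega(h_n)+2(4C_0)^n\|\sigma\|\le C(4C_0)^nE_\epsilon(u,\chi)^{\frac12}.
\end{align*}
Now take for $\psi$ the characteristic function of $[-\frac12,\frac12]^3$. Then $\chi*\psi=\langle\chi\rangle$, and \eqref{eq:approx} gives $\|\chi-\langle\chi\rangle\|\le\frac12\omega(1)$. Moreover $|\langle\chi\rangle-\bar e|=|\langle\sigma\rangle|\le\|\sigma\|$. Hence
\begin{align*}
\|\chi-\bar e\|\le\tfrac12\omega(1)+\|\sigma\|,\qquad\|e(u)-\bar e\|\le\tfrac12\omega(1)+2\|\sigma\|,
\end{align*}
and \eqref{eq:rigidity} follows from the bound on $n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:scaling}]
The left hand side of \eqref{eq:rigidity} is at least $\dist^2(\bar e,K_3)>0$ for every admissible pair $(u,\chi)$.
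\end{proof}

\subsection{The setting with Dirichlet data}
\label{sec:Dirichlet}
Because \eqref{eq:wells} is pointwise, a boundary affects the argument only in a thin layer. Let $\mathcal{A}^D_{\bar e}$ be the set of all $u\in H^1_{loc}(\R^3,\R^3)$ which agree outside $\Omega$ with an affine map of strain $\bar e$.

\begin{thm}[Dirichlet data]
\label{thm:Dirichlet}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $\bar e\in\mathcal{E}\setminus K_3$. Then \eqref{eq:rigidity} and \eqref{eq:scaling} hold with $\mathcal{A}^D_{\bar e}$ in place of $\mathcal{A}_{\bar e}$, and with constants depending on $K_3$, $\Omega$ and $\bar e$.
\end{thm}

\begin{proof}[Proof of the rigidity estimate and of the lower bound]
Constants may now also depend on $\Omega$ and $\bar e$. Extend $\chi$ by $\bar e$ outside $\Omega$, and take all norms in $L^2(\R^3)$. The extension is diagonal with constant trace, and $\sigma=0$ a.e. outside $\Omega$. So \eqref{eq:approx} and \eqref{eq:elastic} are unchanged, while the jump across $\p\Omega$ turns \eqref{eq:BV} into $\omega(\delta)^2\le C\delta(E_{surf}(\chi)+1)$.

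\emph{Step 1: The iteration.}
Let $h\le1$. In Step 2 of the proof of Proposition \ref{prop:two}, the inequality \eqref{eq:wells} holds whenever $\dist(x,\p\Omega)>4h$. Indeed, the four points then all lie in $\Omega$, or they all lie outside and both sides vanish. The remaining $x$ form a set of volume at most $Ch$. Thus, with a larger $C_0$,
\begin{align*}
\omega(h)\le C_0\Big(\omega(\delta)+\frac{h^2}{\delta^2}\|\sigma\|+h^{\frac12}\Big).
\end{align*}
Let $n$ be the smallest positive integer with $2^{-n^2}\le\epsilon$ and $C_02^{-n/2}\le\frac12$; then $n\le C(|\log\epsilon|^{1/2}+1)$. We iterate along the scales $2^{-mn}h$, $m=0,\dots,n$. The new terms contribute at most $Ch^{1/2}\sum_{m=0}^n(C_02^{-n/2})^m\le Ch^{1/2}$, so that
\begin{align*}
\omega(h)\le C(4C_0)^nE_\epsilon(u,\chi)^{\frac12}+Ch^{\frac12}.
\end{align*}

\emph{Step 2: The large scales.}
For $j\in\{1,2,3\}$ the smooth function $g:=(\chi_{jj}-\bar e_{jj})*\phi_h$ is supported in a fixed ball, and $j(0,j)=j$. The one-dimensional Poincar\'e inequality in the directions $d_0$ and $d_j$, followed by \eqref{eq:elastic}, gives $\|g\|\le C\|\p_0\p_jg\|\le Ch^{-2}\|\sigma\|$. Together with \eqref{eq:approx} and Step 1,
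\begin{align*}
\|\chi-\bar e\|\le C\big((4C_0)^n+h^{-2}\big)E_\epsilon(u,\chi)^{\frac12}+Ch^{\frac12}.
\end{align*}
The left hand side is at least $|\Omega|^{1/2}\dist(\bar e,K_3)>0$. Hence the last term can be absorbed for a small fixed $h$, independent of $u$, $\chi$ and $\epsilon$. Since $\|e(u)-\bar e\|\le\|\sigma\|+\|\chi-\bar e\|$, this proves \eqref{eq:rigidity}, and the lower bound follows as before.
\end{proof}

\section{Proof of the upper bounds}
\label{sec:upper}

Let $Q:=(0,1)^3$. For $M\in\mathcal{E}$ we consider the cell problem
\begin{align*}
F_\epsilon(M):=\inf\Big\{\int_Q|M+e(v)-\chi|^2dx+\epsilon\sum_{j=1}^3|D\chi_j|(Q):\ v\in H^1_0(Q,\R^3),\ \chi\in BV(Q,K_3)\Big\}.
\end{align*}
It is nondecreasing in $\epsilon$, bounded by $C$, and zero for $M\in K_3$. By \emph{pasting} a competitor $(v,\chi)$ into a cube $x_0+rQ$ we mean using there the pair $rv(\frac{x-x_0}r)$, $\chi(\frac{x-x_0}r)$. With surface weight $r\epsilon$, the energy of this pair in the open cube is $r^3$ times the energy of $(v,\chi)$ with weight $\epsilon$. Below, $e_1,e_2,e_3$ is the standard basis of $\R^3$.

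\begin{lem}[One lamination step]
\label{lem:lam}
Let $A,B,M\in\mathcal{E}$ satisfy $M=\theta A+(1-\theta)B$ and $A-B=t(e_i\otimes e_i-e_k\otimes e_k)$, where $\theta\in[0,1]$, $t\in\R$ and $i\ne k$. Then, for $N\in\N$ and $0<\epsilon\le1/N$,
\begin{align*}
F_{\epsilon/N^2}(M)\le\theta F_\epsilon(A)+(1-\theta)F_\epsilon(B)+\frac CN.
\end{align*}
\end{lem}

\begin{proof}
With $p:=t(e_i-e_k)$ and $q:=e_i+e_k$ we have $A-B=\frac12(p\otimes q+q\otimes p)$. Let $g$ be the $1$-periodic Lipschitz function with $g(0)=0$, $g'=1-\theta$ on $(0,\theta)$ and $g'=-\theta$ on $(\theta,1)$. Set
\begin{align*}
w(x):=\min\{N^{-1},\dist(x,\p Q)\}\,g(Nq\cdot x)\,p.
\end{align*}
Then $w\in H_0^1(Q,\R^3)$ and $|\nabla w|\le C$. Outside the boundary layer of width $1/N$, the strain $M+e(w)$ equals $A$ or $B$, on sets of volume at most $\theta$ and $1-\theta$, respectively. These sets are separated by at most $CN$ planes.

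Divide $Q$ into cubes of side $r:=N^{-2}$. The cubes which meet the boundary layer or one of the planes have total volume at most $C(N^{-1}+Nr)\le C/N$. On these we take $v=w$ and $\chi=e^{(1)}$. Every other cube lies in one of the two sets above. Into it we paste an almost optimal competitor for $F_\epsilon(A)$ or $F_\epsilon(B)$, respectively, and add $w$ to the displacement. The result is admissible for $F_{r\epsilon}(M)$. The faces of the cubes have total area at most $C/r$, so jumps of $\chi$ across them cost at most $C\epsilon\le C/N$. Summing the contributions proves the claim.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:scaling} and \ref{thm:Dirichlet}]
\emph{Step 1: The auxiliary matrices.}
We have $e^{(1)}-J_3=(\eta_3-\eta_1)\diag(1,0,-1)$ and $J_1-J_3=(\kappa-\eta_1)\diag(1,0,-1)$. By cyclic symmetry, with $J_0:=J_3$,
\begin{align*}
J_j=\lambda e^{(j)}+(1-\lambda)J_{j-1},\qquad\lambda:=\frac{\kappa-\eta_1}{\eta_3-\eta_1}\in(0,1),
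\end{align*}
and Lemma \ref{lem:lam} applies to each of these splittings. Hence $f(\epsilon):=\max_jF_\epsilon(J_j)$ satisfies $f(\epsilon/N^2)\le(1-\lambda)f(\epsilon)+C/N$ for $\epsilon\le1/N$. Starting from $f(1/N)\le C$, we obtain for all $n\in\N$
\begin{align*}
f(N^{-2n-1})\le C(1-\lambda)^n+\frac C{\lambda N}.
\end{align*}

\emph{Step 2: General data.}
Lemma \ref{lem:lam} also applies along the segments $[J_j,e^{(j)}]$ and parallel to the sides of the triangle $\conv\{J_1,J_2,J_3\}$. Every point of the triangle lies on a segment parallel to $J_1-J_2$ with endpoints in $[J_1,J_3]$ and $[J_2,J_3]$. So at most two further steps reach any $\bar e\in\mathcal{E}$, and
\begin{align*}
F_\epsilon(\bar e)\le C\big((1-\lambda)^n+N^{-1}\big)\qquad\mbox{whenever }\epsilon\le N^{-2n-5}.
\end{align*}
For $\epsilon\le2^{-7}$ let $n\geq1$ be the largest integer with $\epsilon\le2^{-7n^2}$, and take $N=2^n$. For larger $\epsilon$ use $F_\epsilon\le C$. This gives
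\begin{align}
\label{eq:cell}
F_\epsilon(\bar e)\le C\exp\big(-c|\log\epsilon|^{\frac12}\big)\qquad\mbox{for all }\epsilon\in(0,1).
\end{align}

\emph{Step 3: Conclusion.}
On the torus, extend a competitor $(v,\chi)$ periodically and set $u=\bar ex+v$. This shows $E_\epsilon(\bar e)\le F_\epsilon(\bar e)+C\epsilon$. In a bounded Lipschitz domain, paste an almost optimal competitor for $F_{\sqrt\epsilon}(\bar e)$ into each cube of the grid of side $\sqrt\epsilon$ which lies in $\Omega$. Take $v=0$ and $\chi=e^{(1)}$ elsewhere, and again set $u=\bar ex+v$. The uncovered volume and the faces of the cubes cost at most $C(\Omega)\sqrt\epsilon$, so the minimal energy is at most $|\Omega|F_{\sqrt\epsilon}(\bar e)+C(\Omega)\sqrt\epsilon$. In both cases \eqref{eq:cell} yields the upper bound in \eqref{eq:scaling}.
\end{proof}

\begin{thebibliography}{IKRTZ24}

\bibitem[BFJK94]{BFJK94}
K.~Bhattacharya, N.~B. Firoozye, R.~D. James, and R.~V. Kohn.
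\newblock Restrictions on microstructure.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 124(5):843--878, 1994.

\bibitem[Chi99]{C99}
M.~Chipot.
\newblock The appearance of microstructures in problems with incompatible wells and their numerical approach.
\newblock {\em Numer. Math.}, 83(3):325--352, 1999.

\bibitem[CO12]{CO12}
A.~Capella and F.~Otto.
\newblock A quantitative rigidity result for the cubic-to-tetragonal phase transition in the geometrically linear theory with interfacial energy.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 142:273--327, 2012.

\bibitem[DL93]{DL93}
R.~A. DeVore and G.~G. Lorentz.
\newblock {\em Constructive Approximation}.
\newblock Springer, 1993.

\bibitem[DM95]{DM95}
G.~Dolzmann and S.~M\"uller.
\newblock The influence of surface energy on stress-free microstructures in shape memory alloys.
\newblock {\em Meccanica}, 30:527--539, 1995.

\bibitem[HMR26]{HMR26}
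T.~Hofmann, L.~Machill, and A.~R\"uland.
\newblock On energy scaling laws for singular perturbation problems with three-well elastic $p$-energies without gauges.
\newblock arXiv:2612.03823, 2026.

\bibitem[IKRTZ24]{IKRTZ}
R.~Indergand, D.~Kochmann, A.~R\"uland, A.~Tribuzio, and C.~Zillinger.
\newblock On a $T_3$-structure in geometrically linearized elasticity: qualitative and quantitative analysis and numerical simulations.
\newblock arXiv:2408.13110, 2024.

\bibitem[Mac26]{M26}
L.~Machill.
\newblock Sharper energy scaling bounds of the singularly perturbed Tartar square.
\newblock arXiv:2611.09500, 2026.

\bibitem[RRT23]{RRT23}
B.~Rai\c{t}\u{a}, A.~R\"uland, and C.~Tissot.
\newblock On scaling properties for two-state problems and for a singularly perturbed $T_3$ structure.
\newblock {\em Acta Appl. Math.}, 184(1):5, 2023.

\bibitem[RT22]{RT22}
A.~R\"uland and A.~Tribuzio.
\newblock On the energy scaling behaviour of a singularly perturbed Tartar square.
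\newblock {\em Arch. Ration. Mech. Anal.}, 243(1):401--431, 2022.

\bibitem[Sim21]{S21}
T.~M. Simon.
\newblock Rigidity of branching microstructures in shape memory alloys.
\newblock {\em Arch. Ration. Mech. Anal.}, 241(3):1707--1783, 2021.

\bibitem[Tar93]{T93}
L.~Tartar.
\newblock Some remarks on separately convex functions.
\newblock In {\em Microstructure and Phase Transition}, pages 191--204. Springer, 1993.

\bibitem[Win97]{W97}
M.~Winter.
\newblock An example of microstructure with multiple scales.
\newblock {\em European J. Appl. Math.}, 8(2):185--207, 1997.

\end{thebibliography}

\end{document}
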